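\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{subproof}[1][\proofname]{\begin{proof}[#1]}{\end{proof}}

\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{^{\mathsf T}}
\DeclareMathOperator{\val}{val}

\title{The directed chromatic threshold is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that no algorithm can decide whether the chromatic threshold of a given orientation of a graph, taken with respect to minimum out-degree, equals a certain fixed rational number. These thresholds can be irrational, and they take every rational value in an interval even when the chromatic number of the forbidden digraph is fixed. This rules out an effective answer to a question of Koerts, Moore, and Spirkl, and to its analogue for the dichromatic number.
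\end{abstract}

\section{Introduction}

In 1973, Erd\H{o}s and Simonovits~\cite{ES} raised the problem of finding the minimum degree above which graphs with no copy of a given graph $H$ have bounded chromatic number. The \emph{chromatic threshold} of $H$ is the infimum of those $\eps>0$ for which the $H$-free graphs $G$ of minimum degree at least $\eps|V(G)|$ have bounded chromatic number. Thomassen found it for the triangle~\cite{T02} and for the longer odd cycles~\cite{T07}. Allen, B\"ottcher, Griffiths, Kohayakawa, and Morris then found it for all graphs.

\begin{theorem}[{\cite[Theorem 2]{ABGKM}}]\label{thm:ABGKM}
The chromatic threshold of a graph of chromatic number $r\ge3$ is one of $\frac{r-3}{r-2}$, $\frac{2r-5}{2r-3}$, and $\frac{r-2}{r-1}$.
\end{theorem}

They also give a finite test that tells the three cases apart, so the threshold of a graph can be computed.

Koerts, Moore, and Spirkl~\cite{KMS} introduced a version for digraphs. The \emph{directed chromatic threshold} $\eps_H$ of a digraph $H$ is the infimum of those $\eps>0$ for which the $H$-free digraphs $D$ of minimum out-degree at least $\eps|V(D)|$ have bounded chromatic number. They identified the orientations of cycles with $\eps_H=0$, and asked about the general case.

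\begin{question}[\cite{KMS}]\label{q:main}
What is the value of $\eps_H$ for a given digraph $H$?
\end{question}

They also proposed replacing the chromatic number by the dichromatic number. Xue~\cite{Xue}, who studied the problem with a fixed number of colours, proposed replacing the out-degree by the semidegree. We treat these variants together. In the definition of $\eps_H$ we may ask for the dichromatic number, the chromatic number, or the number of vertices to be bounded. This gives the three \emph{out-degree thresholds} of $H$, the last of which is the minimum out-degree Tur\'an density. Using the minimum semidegree gives three more, and we speak of the \emph{six thresholds} of $H$.

Our main result is that Question~\ref{q:main} has no answer of the kind available for graphs.

\begin{theorem}\label{thm:main}
There exist a rational number $\alpha$ and an integer $r$ such that no algorithm can decide, given an orientation $H$ of a graph of chromatic number $r$, whether $\eps_H=\alpha$. In fact, no algorithm can distinguish the case that all six thresholds of $H$ equal $\alpha$ from the case that all six are smaller than $\alpha$.
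\end{theorem}

The set of possible values is also very different from the one in Theorem~\ref{thm:ABGKM}.

\begin{theorem}\label{thm:values}
Let $q$ be a sufficiently large integer.
\begin{enumerate}
\item[(a)] For every rational $\alpha$ with $2q-\frac1{500}<\frac1{1-\alpha}<2q$, there is an orientation of a graph of chromatic number $q+1$ whose six thresholds all equal $\alpha$.
\item[(b)] There is an orientation of a graph of chromatic number $q+1$ whose three out-degree thresholds are equal and irrational.
\end{enumerate}
\end{theorem}

Both theorems rest on a way of making one forbidden digraph do the work of a finite family. A digraph is \emph{$\cF$-avoiding} if no member of the family $\cF$ has a homomorphism to it. Let $d(\cF)$ be the supremum of $\delta^+(D)/|V(D)|$ over all $\cF$-avoiding digraphs $D$. A \emph{digon} is a directed $2$-cycle.

\begin{theorem}\label{thm:transfer}
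Let $\cF$ be a finite family of digraphs that contains the digon and has $0<d(\cF)<1/2$. For every sufficiently large odd $k$, and every $q$ that is sufficiently large in terms of $\cF$ and $k$, there is a digraph $H$ with
\[\frac1{1-\eps_H}=2q-2+\frac{2k}{k+1-2d(\cF)}.\]
\end{theorem}

For example, the Caccetta--H\"aggkvist conjecture for triangles~\cite{CH} asserts that $d(\cF)=1/3$ when $\cF$ consists of the digon and the directed triangle. By Theorem~\ref{thm:transfer}, it is equivalent to a statement about the directed chromatic threshold of one digraph.

Theorem~\ref{thm:main} contrasts with the problem of maximizing the number of arcs, which Brown, Erd\H{o}s, and Simonovits solved asymptotically by an algorithm for every finite family of forbidden digraphs~\cite{BES}. The closest negative result we know concerns hypergraphs: Li and Liu~\cite{LL}, strengthening earlier work of Li, Liu, and Liu, proved that comparing the Tur\'an density of a single $3$-uniform hypergraph with a fixed rational number is undecidable. The semidegree version of $d(\cF)$ appears in work of Chen, Lamaison, Li, and Liu~\cite{CLLL}.

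Our computation is carried by the degree condition. A $p$-partite digraph $D$ with no digon can have minimum out-degree $\frac12(1-\frac1p)|V(D)|$ only if it is a regular multipartite tournament. Each vertex then imposes a linear equation on the sizes of certain sets, and we arrange for these equations to run a counter machine. As in Pikhurko's work on hypergraph Tur\'an densities~\cite{P}, we enforce a structure by forbidding all small digraphs that do not fit into it. To pass to a single digraph we take a categorical product. Products have been used for this purpose for hypergraphs by Li and Liu~\cite{LL2} and by Xiao and Yang~\cite{XY}. In our setting the difficulty is that a minimum out-degree condition says nothing about the in-degree of any particular vertex, so vertices have to be classified by their out-neighbours alone. The product is analysed using a theorem of Greenwell and Lov\'asz.

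\begin{theorem}[\cite{GL}]\label{thm:GL}
Let $q\ge3$. Every proper $q$-colouring of a categorical power of the complete graph on $q$ vertices is obtained by projecting to one coordinate and permuting the colours.
\end{theorem}

Section~\ref{sec:weighted} reduces the thresholds to a problem on weighted digraphs. In Section~\ref{sec:single} we replace a finite family by a single digraph and prove Theorem~\ref{thm:transfer}. The constructions for Theorems~\ref{thm:main} and~\ref{thm:values} are in Sections~\ref{sec:machine} and~\ref{sec:values}.

\subsection{Standard notation and terminology}

Unless stated otherwise, digraphs are finite and have no loops or parallel arcs, but they may have digons. Every member of a forbidden family has at least one arc. We write $[q]=\{1,\dots,q\}$, and $K_q$ is the digraph on $[q]$ in which every pair forms a digon. The chromatic number $\chi$ is that of the underlying graph. The \emph{dichromatic number} is the least number of acyclic sets that partition the vertices. The \emph{semidegree} of a vertex is the smaller of its in-degree and out-degree.

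We write $D\to D'$ if there is a homomorphism from $D$ to $D'$. In a \emph{product} of digraphs, a pair of tuples is an arc if it is an arc in every coordinate. The \emph{join} of some digraphs, called its \emph{blocks}, is their disjoint union together with all digons between different blocks. For $s<n/2$, the digraph $Z(s,n)$ on $\mathbb Z_n$ has arcs from $i$ to $i+1,\dots,i+s$. For $k=2m+1$ we write $T_k$ for the tournament $Z(m,k)$, and $T_k[D]$ for the result of substituting a copy of $D$ for each of its vertices.

A \emph{weighted digraph} $(D,w)$ has positive vertex weights with sum $1$. The \emph{out-weight} and \emph{in-weight} of $v$ are $w(N^+(v))$ and $w(N^-(v))$. Let $\delta^+(D,w)$ be the least out-weight, and let $\delta^0(D,w)$ be the least of all out-weights and in-weights. Let $\val(D)$ be the supremum of $\delta^+$ over all weighted subdigraphs of $D$. Pushing weights forward shows that $D\to D'$ implies $\val(D)\le\val(D')$. Taking blow-ups shows that $d(\cF)$ is the supremum of $\delta^+(D,w)$ over all weighted $\cF$-avoiding digraphs. We abbreviate $d(\{H\})$ to $d(H)$.

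\section{Weighted digraphs and bounded obstructions}\label{sec:weighted}

We begin with a standard sampling lemma.

\begin{lemma}\label{lem:sample}
For every $\eta>0$ there is an integer $t=t(\eta)\ge3$ such that the following holds for every weighted digraph $(D,w)$ and every $X\subseteq V(D)$. Choose $t$ vertices independently according to $w$. Let $Y$ be the set of chosen vertices and $\mu$ their empirical distribution. With probability at least $0.9$,
\begin{enumerate}
\item[(a)] $|\mu(S)-w(S)|\le\eta$ for $S=X$ and for all $S=N^+(y)\cup N^+(y')$ with $y,y'\in Y$, and
\item[(b)] the vertices $x$ with $|\mu(N^+(x))-w(N^+(x))|>\eta$ have total $w$-weight at most $\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Hoeffding's inequality, a fixed set $S$ has $|\mu(S)-w(S)|>\eta$ with probability exponentially small in $t$. This remains true if two of the $t$ choices are prescribed. A union bound gives (a), and Markov's inequality gives (b).
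\end{proof}

We call such a pair $(Y,\mu)$ an \emph{$\eta$-sample}. Taking $y=y'$ in (a) gives $\delta^+(D[Y],\mu)\ge\delta^+(D,w)-\eta$.

The next lemma relates the six thresholds to $d(H)$. Its lower bound adapts a familiar construction for graphs; see~\cite{ABGKM}.

\begin{lemma}\label{lem:blowup}
Let $H$ have $n$ vertices, and let $H^*$ be obtained by blowing up each of them into an independent set of size $n$. All six thresholds of $H^*$ are at most $d(H)$. If $(D,w)$ is weighted and $H\not\to D$, then the out-degree thresholds of $H^*$ are at least $\delta^+(D,w)$, and all six are at least $\delta^0(D,w)$.
\end{lemma}
\begin{proof}
Let $G$ be a large digraph with $\delta^+(G)\ge(d(H)+2\eta)|V(G)|$, weighted uniformly. The digraph induced on any $\eta$-sample admits a homomorphism from $H$. Hence there is a digraph $H'$ on $[t(\eta)]$ with $H\to H'$ that is induced by a positive proportion of the $t(\eta)$-tuples of distinct vertices of $G$. By the theorem of Erd\H{o}s~\cite{E} that dense uniform hypergraphs contain large complete partite subhypergraphs, $G$ contains a blow-up of $H'$ with classes of size $n^2$. This contains $H^*$, which proves the upper bound for all six thresholds.

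Harutyunyan and Mohar~\cite[Theorem 2.1]{HM} showed that there are digon-free digraphs of arbitrarily large dichromatic number whose underlying graphs have girth greater than $n^2$. Take a large blow-up of $D$ with class sizes approximately proportional to $w$, and insert such a digraph into one class. Suppose that the result contains $H^*$. The inserted arcs used by this copy form a forest, so there are fewer than $n^2$ of them. Choose one vertex at random from each class of $H^*$. Each of these arcs has both ends chosen with probability $1/n^2$, so some choice spans none of them. This gives $H\to D$, a contradiction. The lower bounds follow.
\end{proof}

We next show that, at high out-degree, certain global structures can be recognized on bounded sets. Let $B$ be a digraph in which loops are allowed, and let $\cF$ be a finite, possibly empty, family. A \emph{$(B,\cF)$-typing} of $D$ is a homomorphism from $D$ to $B$ each of whose fibres induces an $\cF$-avoiding digraph.

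\begin{lemma}\label{lem:typing}
Let $v>\eta>0$, and suppose that the following holds.
\begin{itemize}
\item[$(*)$] If $\delta^+(D,w)\ge v-\eta$, if $\tau$ is a $(B,\cF)$-typing of $D$, and if $s,s'\in V(B)$ are distinct, then $w\big(\tau^{-1}(N_B^+(s)\cap N_B^+(s'))\big)<v-\eta$.
\end{itemize}
Let $c\ge2$ bound the orders of the members of $\cF$, let $n=|V(B)|$, and let $L=t(\eta)+c(n+1)n^{t(\eta)}$. If $\delta^+(D,w)\ge v$ and every subdigraph of $D$ on at most $L$ vertices has a $(B,\cF)$-typing, then so does $D$.
\end{lemma}
\begin{proof}
Let $(Y,\mu)$ be an $\eta$-sample. Some typing $\varphi$ of $D[Y]$ extends to $D[Y\cup X]$ for every set $X$ of at most $c(n+1)$ vertices. Otherwise we could choose a set $X$ for each typing of $D[Y]$ to which it does not extend, and the union of $Y$ and these sets would have at most $L$ vertices and no typing.

Let $V'$ be the set of vertices $x$ with $\mu(N^+(x))\ge v-\eta$, so that $w(V')\ge1-\eta$. Let $x\in V'$. By $(*)$ applied to $(D[Y],\mu)$, at most one $s$ satisfies $\varphi(N^+(x)\cap Y)\subseteq N^+_B(s)$. Hence $x$ has the same type $\tau(x)$ in all extensions of $\varphi$ that are defined at $x$. Being a typing is a condition on sets of at most $c$ vertices, so $\tau$ is a typing of $D[V']$.

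Every vertex $x$ of $D$ has $w(N^+(x)\cap V')\ge v-\eta$. So $(*)$ applies to $D[V']$ with normalized weights, and shows that at most one $s$ satisfies $\tau(N^+(x)\cap V')\subseteq N_B^+(s)$. For $x\notin V'$, let $W_x\subseteq N^+(x)\cap V'$ contain one vertex of each type that occurs in $N^+(x)\cap V'$. Then $x$ has the same type $\tau(x)$ in all extensions of $\varphi$ that are defined on $W_x\cup\{x\}$. Any $c$ vertices, together with their sets $W_x$, lie in the domain of one extension. Thus $\tau$ is a typing of $D$.
\end{proof}

The digraphs that we will use as blocks of a join have the following form.

\begin{definition}
Let $0\le b<1/2$. A digraph $D$ is \emph{$b$-round} if, for some $m$, its vertices can be partitioned into possibly empty sets $V_0,\dots,V_{2m}$ with $\val(D[V_i])\le b$ for all $i$, such that every arc with tail in $V_i$ has its head in $V_i\cup\dots\cup V_{i+m}$. Indices are taken modulo $2m+1$.
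\end{definition}

A $b$-round digraph has no digon. Suppose that it is weighted, and let $w_i=w(V_i)$. Each non-empty $V_i$ has a vertex of out-weight at most $bw_i+w_{i+1}+\dots+w_{i+m}$. Multiplying by $w_i$ and summing over $i$ gives
\begin{equation}\label{eq:round}
\delta^+(D,w)\le\tfrac12-\big(\tfrac12-b\big)\sum_i w_i^2 .
\end{equation}

We use this to move $d(\cF)$ close to $1/2$. For odd $k$, let
\[\Phi_k(x)=\tfrac12-\tfrac1k\big(\tfrac12-x\big).\]
If the $k$ copies of $(D,w)$ in $T_k[D]$ receive equal total weight, then a vertex of out-weight $x$ in $D$ gets out-weight $\Phi_k(x)$. The same is true for in-weights.

\begin{lemma}\label{lem:lift}
For every $b\in(0,1/2)$ and odd $k\ge3$ there is $a\in(0,b)$ such that the following holds. From a finite family $\cF$ that contains the digon and has $d(\cF)\le b$, one can compute a finite family $\cE$ containing the digon such that $d(\cE)\le\Phi_k(\max\{a,d(\cF)\})$, and such that $T_k[D]$ is $\cE$-avoiding whenever $D$ is $\cF$-avoiding.
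\end{lemma}
\begin{proof}
Let $k=2m+1$, and let $B$ be $T_k$ with a loop at every vertex. A digraph with a $(B,\cF)$-typing is $d(\cF)$-round, and hence $b$-round, with the fibres as parts. If it is weighted and $\delta^+\ge\Phi_k(b)-\xi$, then \eqref{eq:round} gives $\sum_i(w_i-1/k)^2\le\xi/(1/2-b)$. Two distinct vertices of $B$ have at most $m$ common out-neighbours, and $\Phi_k(b)=(m+b)/k>m/k$. So for some small $\xi>0$, depending only on $b$ and $k$, the corresponding fibres have total weight less than $\Phi_k(b)-\xi$. Choose $a\in(0,b)$ and $\eta>0$ with $\Phi_k(a)-\eta=\Phi_k(b)-\xi$. Then $(*)$ holds with $v=\Phi_k(a)$.

Take $L$ from Lemma~\ref{lem:typing}, and let $\cE$ consist of the digraphs on at most $L$ vertices that have no typing. The digon is one of them. An $\cE$-avoiding weighted digraph with $\delta^+\ge\Phi_k(a)$ has a typing, so $\delta^+\le\Phi_k(d(\cF))$ by \eqref{eq:round} and $\sum_i w_i^2\ge1/k$. Finally, if $D$ is $\cF$-avoiding, then $T_k[D]$ has a typing, and so does every digraph with a homomorphism to it.
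\end{proof}

\section{Replacing a finite family by a single digraph}\label{sec:single}

In this section we fix $b\in[0,1/2)$ and set
\[\gamma=\tfrac1{100}\big(\tfrac12-b\big),\qquad t=t(\gamma/2),\qquad q_0=t+1 .\]
We also fix $q\ge q_0$, and define the increasing function $\Psi_q$ by
\[\frac1{1-\Psi_q(v)}=2q-2+\frac1{1-v}.\]
A \emph{frame} is a digraph $G$ with a distinguished copy of $K_q$, whose vertices we identify with $[q]$. For $j\in[q]$, let $C_j=C_j(G)$ be the set of vertices that form a digon with every vertex of $[q]\setminus\{j\}$.

We first find a copy of $K_q$ for which all the sets $C_j$ are large. The proof uses the random ordering argument from the Caro--Wei theorem.

\begin{lemma}\label{lem:clique}
Let $D$ have positive vertex weights $w$ with sum $M$, such that $w(V(D)\setminus N^+(v))\le1$ for every vertex $v$.
\begin{enumerate}
\item[(a)] If $D[U]$ contains no $K_{r+1}$, then $w(U)\le2r$.
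\item[(b)] If $D$ contains no $K_{q+1}$ and $M>2q-\rho$, where $0<\rho\le1$, then $D$ contains a copy of $K_q$ for which $C_1,\dots,C_q$ are disjoint and each has weight greater than $2-3\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A(v)$ be the set of vertices, including $v$, that do not form a digon with $v$. If $u\in A(v)$, then $u\notin N^+(v)$ or $v\notin N^+(u)$. Hence every set $U$ satisfies
\begin{equation}\label{eq:avg}
\sum_{v\in U}w(v)\,w(A(v)\cap U)\le2w(U).
\end{equation}
In (a), if $U$ is non-empty, some $v\in U$ therefore has $w(A(v)\cap U)\le2$. Since $U\setminus A(v)$ contains no $K_r$, (a) follows by induction on $r$.

For (b), let $a(v)=w(A(v))$. Give each vertex $v$ an independent exponential random variable of rate $w(v)$, and let $I$ be the set of vertices $v$ whose variable is the smallest in $A(v)$. Any two vertices of $I$ form a digon, and $v\in I$ with probability $w(v)/a(v)$. Thus $S=\sum_{v\in I}a(v)$ has expectation $M$. By \eqref{eq:avg} and the Cauchy--Schwarz inequality, $|I|$ has expectation at least $M/2$. Fix an outcome with $4|I|-S\ge M$.

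The vertices outside $\bigcup_{v\in I}A(v)$ span no $K_{q-|I|+1}$, so $S\ge M-2(q-|I|)$ by (a). The two inequalities give $|I|\ge M-q>q-1$. Hence $|I|=q$, and we identify $I$ with $[q]$. Every vertex lies in at least one of $A(1),\dots,A(q)$, so those that lie in at least two have weight at most $S-M\le4q-2M<2\rho$. The other vertices are partitioned into $C_1,\dots,C_q$. Each $C_j$ is digon-free, so it has weight at most $2$ by (a). Therefore each has weight greater than $M-2\rho-2(q-1)>2-3\rho$.
\end{proof}

We will locate a vertex relative to the sets $C_j$ using only its out-neighbours. A \emph{certificate} is a pair $(Y,X)$, where $Y$ is a digraph on at most $t$ vertices and $X\subseteq V(Y)$, such that some weighting $\mu$ of $Y$ has $\delta^+(Y,\mu)\ge1/2-\gamma$ and $\mu(X)\ge0.7$. Up to isomorphism there are finitely many certificates.

\begin{lemma}\label{lem:cert}
Let $(Y,X)$ be a certificate and let $\varphi$ be a homomorphism from $Y$ to a $b$-round digraph $B$. Then no vertex of $B$ has $\varphi(X)$ in its out-neighbourhood.
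\end{lemma}
\begin{proof}
The preimages $V_0,\dots,V_{2m}$ of the parts of $B$ show that $Y$ is $b$-round. By \eqref{eq:round} we have $\mu(V_i)^2\le\gamma/(1/2-b)$, that is, $\mu(V_i)\le0.1$. If $\varphi(X)$ lies in an out-neighbourhood, then $X\subseteq V_j\cup\dots\cup V_{j+m}$ for some $j$. Let $y\in X$ lie in the last of these parts that meets $X$. All out-neighbours of $y$ in $X$ lie in the same part as $y$. So $\mu(N^+(y))\le0.1+0.3<1/2-\gamma$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:product}
From a finite family $\cE$ containing the digon, one can compute a digraph $H$ with $H\to K_{q+1}$ such that
\begin{enumerate}
\item[(a)] $d(H)\le\Psi_q(v)$, where $v=\max\{1/2-\gamma/8,\ d(\cE)\}$, and
\item[(b)] $H\not\to J$ whenever $J$ is a join of $q$ blocks, all $b$-round, and some block $B$ satisfies $E\times K_q\not\to B$ for all $E\in\cE$.
\end{enumerate}
\end{lemma}
\begin{proof}
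Say that a vertex $x$ of a frame $G$ \emph{has colour $j$} if for every $i\in[q]\setminus\{j\}$ there is a certificate $(Y,X)$ such that $Y$ is a subdigraph of $G[C_i]$ and $X\subseteq N^+(x)$. A frame is \emph{bad} if at least one of the following holds:
\begin{enumerate}
\item[(B1)] two of the sets $C_1,\dots,C_q$ intersect;
\item[(B2)] two vertices of the same colour form a digon;
\item[(B3)] for every $j\in[q]$, some member of $\cE$ has a homomorphism to $G$ whose image consists of vertices of colour $j$.
\end{enumerate}
Let $e$ be the largest order of a member of $\cE$, and let $\cG$ be the finite set of bad frames with at most $q+qe(1+qt)$ vertices, up to isomorphism. Every bad frame contains a member of $\cG$: keep $[q]$, the vertices mentioned in the relevant condition, and the certificates for their colours. Let $H$ be the product of all members of $\cG$. Then $H\to G$ for every bad frame $G$. In particular $H\to K_{q+1}$, by (B1).

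\begin{claim}\label{cl:upper}
If $\delta^+(D,w)>\Psi_q(v)$, then $D$ contains a bad frame.
\end{claim}
\begin{subproof}[Proof of Claim~\ref{cl:upper}]
We may assume that $D$ contains no $K_{q+1}$. Rescale the weights so that their sum is $M=1/(1-\delta^+(D,w))$. Then $w(V(D)\setminus N^+(x))\le1$ for every $x$, and with $\rho=\gamma/2$ we have
\[M>2q-2+\frac1{1-v}\ge2q-\rho .\]
Regard $D$ as a frame by means of Lemma~\ref{lem:clique}(b). With normalized weights, each $D[C_i]$ has $\delta^+\ge1-1/(2-3\rho)\ge1/2-\rho$.

Let $x\in V(D)$. As the sets $C_i$ are disjoint, there is an index $j(x)$ such that $w(C_i\setminus N^+(x))\le1/2$ for all $i\ne j(x)$. For these $i$, the set $N^+(x)\cap C_i$ has normalized weight at least $3/4-\rho/2$ in $C_i$. A $(\gamma/2)$-sample of $D[C_i]$, taken with respect to this set, yields a certificate. Hence $x$ has colour $j(x)$.

Let $P_j=\{x:j(x)=j\}$. If some $P_j$ contains a digon, then (B2) holds. Otherwise $w(P_j)\le2$ for all $j$ by Lemma~\ref{lem:clique}(a), and so
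\[w(P_j)\ge M-2(q-1)>\frac1{1-v}\]
for all $j$. With normalized weights, $D[P_j]$ then has $\delta^+\ge1-1/w(P_j)>v\ge d(\cE)$. So no $D[P_j]$ is $\cE$-avoiding, and (B3) holds.
\end{subproof}

Claim~\ref{cl:upper} proves (a). For (b), suppose that $\varphi\colon H\to J$ is a homomorphism. The blocks of $J$ are digon-free, so the ends of a digon are mapped to different blocks. The tuples in $[q]^{\cG}$ induce a power of $K_q$ in $H$. By Theorem~\ref{thm:GL}, there are a frame $G\in\cG$ and a numbering of the blocks such that each of these tuples is mapped to the block numbered by its $G$-coordinate.

For $x\in V(G)$ and $y\in[q]$, let $\psi(x,y)$ be the image under $\varphi$ of the tuple that has $x$ in coordinate $G$ and $y$ in all others. Then $\psi\colon G\times K_q\to J$ is a homomorphism, and $\psi(i,y)$ lies in block $i$ for all $i,y\in[q]$. If $z\in C_j(G)$, then $(z,y)$ forms a digon with $(i,y')$ for all $i\ne j$ and $y'\ne y$. Hence $\psi(z,y)$ lies in block $j$. This excludes (B1).

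Now let $x$ have colour $j$, let $y\in[q]$, and let $i\ne j$. Let $(Y,X)$ be the corresponding certificate in $G[C_i]$. Since $q>t$, there is an injection $c\colon V(Y)\cup\{x\}\to[q]$ with $c(x)=y$. The map $z\mapsto\psi(z,c(z))$ is a homomorphism from $Y$ to block $i$ that sends $X$ into the out-neighbourhood of $\psi(x,y)$. By Lemma~\ref{lem:cert}, $\psi(x,y)$ is not in block $i$. So $\psi(x,y)$ lies in block $j$.

Consequently (B2) would give a digon inside a block. Condition (B3), applied to the number $j$ of the block $B$, would give $E\times K_q\to B$ for some $E\in\cE$. Both are impossible, which contradicts $G$ being bad.
\end{proof}

The digraph just constructed has digons. We can remove them if the blocks have simple out-neighbourhoods. A digraph has \emph{width at most $h$} if its vertices can be linearly ordered so that every out-neighbourhood is a union of at most $h$ intervals. The digraphs $Z(s,n)$ have width at most $2$. If $D$ has width at most $h$, then $T_k[D]$ has width at most $h+2$.

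\begin{lemma}\label{lem:orient}
Given a digraph $H$ and an integer $h$, one can compute a digon-free digraph $H'$ with $H'\to H$ that has the following property. If $J$ is a join of $q$ digon-free blocks of width at most $h$, and $H'\to J$, then $H\to J$.
\end{lemma}
\begin{proof}
Let $W$ be a bipartite tournament with a side $S$ of size $2h+1$, in which every subset of $S$ is the out-neighbourhood of a vertex on the other side. A homomorphism from $W$ to a digon-free digraph is injective on $S$, and every subset of the image of $S$ is cut out by an out-neighbourhood. In any linear order, one of these subsets needs $h+1$ intervals. So $W$ has no homomorphism to a block of $J$.

For large $n$ there is a bipartite tournament $U$ with sides of size $n$ in which any $\lceil n/q\rceil$ vertices from one side and any $\lceil n/q\rceil$ from the other span a copy of $W$. Indeed, a given pair of sets has $\Omega(n^2)$ edge-disjoint places for a copy, so in a random orientation it fails with probability $e^{-\Omega(n^2)}$, and there are at most $4^n$ pairs. Such a $U$ can be found by search.

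Obtain $H'$ by blowing up each vertex of $H$ to size $n$ and, for each digon of $H$, keeping only a copy of $U$ between the two classes. Given a homomorphism $H'\to J$, choose in each class $\lceil n/q\rceil$ vertices that are mapped to the same block. For the ends of a digon of $H$ these blocks differ. Hence picking one chosen vertex from each class gives $H\to J$.
\end{proof}

We combine the preceding lemmas in the form in which they will be applied.

\begin{theorem}\label{thm:single}
From a finite family $\cE$ containing the digon, one can compute a digraph $H$ with $\chi(H)=q+1$ that has the following properties.
\begin{enumerate}
\item[(a)] All six thresholds of $H$ are at most $\Psi_q(\max\{1/2-\gamma/8,\ d(\cE)\})$.
\item[(b)] Let $(B,w)$ be a weighted $b$-round digraph with $E\times K_q\not\to B$ for all $E\in\cE$. Then the out-degree thresholds of $H$ are at least $\Psi_q(\delta^+(B,w))$, and all six are at least $\Psi_q(\delta^0(B,w))$.
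\end{enumerate}
Given also $h\ge2$, one can instead compute a digon-free $H$ with $\chi(H)=q+1$ that satisfies (a), and satisfies (b) for all $B$ of width at most $h$.
\end{theorem}
\begin{proof}
Let $H_0$ be the digraph from Lemma~\ref{lem:product}. For the last statement, replace it by the digraph obtained from it by Lemma~\ref{lem:orient}, which does not increase $d(H_0)$. Taking all blocks to be single vertices shows that $H_0\not\to K_q$, so $\chi(H_0)=q+1$. Let $H=H_0^*$ as in Lemma~\ref{lem:blowup}. Then (a) holds.

For (b), let $J$ be the join of $B$ and $q-1$ copies of $T_{2n+1}$, so that $H_0\not\to J$. Let $\delta=\delta^+(B,w)$. Multiply the weights on $B$ by $1/(1-\delta)$, and give every other vertex weight $1/(n+1)$. The complement of every out-neighbourhood now has weight at most $1$, and the total weight tends to $2q-2+1/(1-\delta)$ as $n\to\infty$. After normalizing, the least out-weight of $J$ is therefore at least $\Psi_q(\delta)-o(1)$. The same argument works with $\delta^0$ in place of $\delta^+$. Now apply Lemma~\ref{lem:blowup}.
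\end{proof}

The hypothesis on $B$ can often be checked as follows.

\begin{lemma}\label{lem:timesK}
If $E\times K_q\to B$, and $|V(E)|\le q$ or $\chi(B)<q$, then $E\to B$.
\end{lemma}
\begin{proof}
If $\chi(B)<q$, then $E\times K_q$ has a proper colouring with fewer than $q$ colours. Giving each $x\in V(E)$ a colour that is repeated on $\{x\}\times[q]$ colours $E$ properly. So in both cases $E$ has a proper colouring $c\colon V(E)\to[q]$, and $x\mapsto(x,c(x))$ is a homomorphism from $E$ to $E\times K_q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Take $b=d(\cF)$, and let $k\ge4/\gamma$ be odd, so that $\Phi_k(0)\ge1/2-\gamma/8$. Let $\cE$ be given by Lemma~\ref{lem:lift}. Let $q\ge q_0$ be at least the order of every member of $\cE$, and let $H$ be given by Theorem~\ref{thm:single}. The thresholds of $H$ are at most $\Psi_q(\Phi_k(b))$. For every $\cF$-avoiding $(D,w)$, the digraph $B=T_k[D]$ is $b$-round and $\cE$-avoiding. By Lemma~\ref{lem:timesK} it satisfies the hypothesis of Theorem~\ref{thm:single}(b). Hence all three out-degree thresholds of $H$ equal $\Psi_q(\Phi_k(b))$, which is the stated value.
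\end{proof}

\section{Constructions from counter machines}\label{sec:machine}

A \emph{two-counter machine} has finitely many states and two counters with non-negative integer values. Each transition between two states carries an instruction: do nothing, increment a counter, decrement a counter, or test a counter for zero. A decrement is \emph{legal} only if the counter is positive, and a test only if it is zero. The other instructions are always legal. At most one transition is legal at any time, and the machine halts when none is. By Minsky~\cite[Chapter 14]{M}, we can fix such a machine for which it is undecidable whether it halts when started with counter values $(n,0)$. We say briefly that it does or does not \emph{halt on $n$}. By inserting extra states, we may assume that no transition is a loop.

The goal of this section is the following theorem.

\begin{theorem}\label{thm:family}
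There is an integer $p\ge3$ such that, with $b=\frac12(1-\frac1p)$, one can compute from $n$ a finite family $\cF_n$ containing the digon that has the following properties.
\begin{enumerate}
\item[(a)] $d(\cF_n)\le b$.
\item[(b)] If the machine does not halt on $n$, then there are $p$-colourable $\cF_n$-avoiding weighted digraphs of width at most $3p$ with $\delta^0$ arbitrarily close to $b$.
\item[(c)] If the machine halts on $n$, then $d(\cF_n)<b$.
\end{enumerate}
\end{theorem}

To load the input, add three states $\sigma_0,\lambda,\lambda'$. Add a transition from $\lambda$ to $\lambda'$ that increments the first counter. Add transitions that do nothing from $\sigma_0$ to $\lambda$, from $\lambda'$ to $\lambda$, and from $\lambda$ to the initial state of the machine. Now subdivide every transition once. This gives a digon-free digraph $\Gamma$, all of whose vertices we call \emph{states}.

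A walk in $\Gamma$ from $\sigma_0$ starts with both counters zero, and executes an instruction each time it completes a subdivided transition. It is \emph{legal} if all these instructions are. Let $\pi_n$ be the walk from $\sigma_0$ to the initial state of the machine that makes $n$ increments using the new transitions. The machine does not halt on $n$ if and only if $\pi_n$ extends to an infinite legal walk.

We first encode legality by a linear recurrence. The transpose in it will arise because reversing an arc affects the out-degrees of both of its ends.

\begin{lemma}\label{lem:matrices}
There are an integer $\ell$, a non-zero vector $z\in\mathbb Z^\ell$ whose entries have sum zero, and an invertible $\ell\times\ell$ matrix $A_e$ with entries $\pm1$ for each arc $e$ of $\Gamma$, such that the following holds. For a walk $e_0e_1\dots e_{t-1}$ from $\sigma_0$, define $u_0,\dots,u_t\in\mathbb R^\ell$ by
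\begin{equation}\label{eq:rec}
u_0=\one,\qquad A_{e_0}u_1=z,\qquad A_{e_j}u_{j+1}=A_{e_{j-1}}\tr u_{j-1}\quad(1\le j<t),
\end{equation}
where $\one$ is the all-ones vector. If the walk is legal, then all entries of these vectors are positive and $\sum_{j=1}^t\|u_j\|_\infty<1/2$. If it first becomes illegal at its last arc, then $u_t$ has a negative entry.
\end{lemma}
\begin{proof}
We start with $\ell=4$ and rational matrices. Represent the counter values $(c_1,c_2)$ by $(1,2c_1+1,2c_2+1,1)$. For each instruction we define an invertible linear map $G$ on vectors $(x_0,x_1,x_2,x_3)$. An instruction for counter $i\in\{1,2\}$ changes only $x_i$: an increment replaces it by $x_i+2x_0$, a decrement by $x_i-2x_0$, and a test by $2x_0-x_i$. Doing nothing is the identity. A legal instruction updates the representation correctly, and an illegal one produces a negative entry.

Let $\theta=1/10$, $z=(1,0,0,-1)\tr$, and $f=(0,0,0,1)\tr$. Put
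\[M=\theta G+(\theta-\theta^{-1})fz\tr .\]
Then $M\tr z=\theta^{-1}z$, and $M$ agrees with $\theta G$ on the invariant hyperplane $z^\perp$. In particular $M$ is invertible. Let $Q$ be the invertible matrix with rows $(1,0,0,0)$, $(0,1,0,0)$, $(0,0,1,0)$, and $(0,-1,-1,-1)$, so that $Q\tr\one=z$. Assign $(QM)\tr$ to the first arc of the subdivided transition and $Q$ to the second.

Substituting into \eqref{eq:rec} shows that $u_{2j+1}=\theta^{j+1}\one$ and $u_{2j+2}=Mu_{2j}$, where $M$ belongs to the $(j+1)$th instruction. So along a legal walk $u_{2j}=\theta^j(1,2c_1+1,2c_2+1,1)\tr$ with $c_1,c_2\le j$, and the first illegal instruction gives a negative entry. The required bound holds since $\sum_{j\ge1}(2j+2)\theta^j<1/2$.

It remains to make all entries $\pm1$, which we do in three steps. First, multiply $z$ and all the matrices by $10$, so that their entries are integers.

Second, we make the matrix entries odd. Let $J$ be the $4\times4$ all-ones matrix. For each matrix $A$, the function $\det(A+cJ)$ is affine in $c$ and non-zero at $c=0$, so it is non-zero for some $c\in\{1,3\}$. Replace $A$ by
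\[\begin{pmatrix}2A+cJ&-cJ\\-cJ&2A+cJ\end{pmatrix}.\]
This matrix acts on vectors $(u,u)$ as $2A$ and on vectors $(u,-u)$ as $2(A+cJ)$, so it is invertible. Its transpose acts on $(u,u)$ as $2A\tr$. If we replace $z$ by $(2z,2z)$, then each $u_j$ is replaced by $(u_j,u_j)$.

Third, let $N$ be a large prime. Replace each matrix entry $a$ by the $N\times N$ circulant whose first row consists of $(N-a)/2$ entries $-1$ followed by $(N+a)/2$ entries $1$. Its row and column sums equal $a$. Replace each entry of $z$ by $N$ copies. Repeating each entry of each $u_j$ exactly $N$ times then gives a solution of \eqref{eq:rec}.

To check invertibility, diagonalize the circulants simultaneously. The matrix obtained from $(a_{ij})$ splits into $(a_{ij})$ itself and, for each primitive $N$th root of unity $\zeta$, the matrix with entries $-2(1-\zeta^{-a_{ij}})/(1-\zeta^2)$. The Laurent polynomial $g(x)=\det(1-x^{-a_{ij}})$ has integer coefficients and does not depend on $N$. It is non-zero, since $g(x)/(x-1)^8\to\det(a_{ij})$ as $x\to1$. As $\zeta$ has degree $N-1$ over $\mathbb Q$, we have $g(\zeta)\ne0$ when $N$ is large.
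\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
We first define a tournament $T$ on $p$ vertices, called \emph{sorts}. Among the sorts are the pairs $(\sigma,i)$ with $\sigma\in V(\Gamma)$ and $i\in[\ell]$. We require the following.
\begin{enumerate}
\item[(T1)] If $e=\sigma\sigma'$ is an arc of $\Gamma$, then the arc of $T$ between $(\sigma,i)$ and $(\sigma',j)$ points towards $(\sigma,i)$ exactly when $A_e(i,j)=1$.
\item[(T2)] The sort $(\sigma_0,i)$ has out-degree $(p-1)/2-z(i)$, and all other sorts have out-degree $(p-1)/2$.
\end{enumerate}
To construct $T$, write $z$ as a sum of differences of two standard basis vectors. For each term, with $+1$ in position $i$ and $-1$ in position $j$, add a new sort with an arc from $(\sigma_0,i)$ and an arc to $(\sigma_0,j)$. Complete these arcs and those in (T1) to a tournament. Embed it in a regular tournament, and then reverse the two special arcs at each new sort. For the embedding, add a copy $v'$ of each vertex $v$ and one more vertex $\infty$, with arcs $u'v'$, $vu'$, $v'u$ for each arc $uv$, and arcs $vv'$, $v'\infty$, $\infty v$ for each vertex $v$.

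Consider a digraph in which every vertex has a sort, vertices of the same sort are non-adjacent, and there is exactly one arc between any two vertices of different sorts. A vertex of sort $(\sigma,i)$ \emph{has state $\sigma$}. Two vertices are \emph{linked} if the arc between them is opposite to the arc of $T$ between their sorts. We call the digraph a \emph{model} if it obeys the following rules.
\begin{enumerate}
\item[(R1)] Any two linked vertices have states that are adjacent in $\Gamma$. We write $x\leadsto y$ if $x$ and $y$ are linked and $\Gamma$ has an arc from the state of $x$ to that of $y$.
\item[(R2)] Suppose that $x$ and $x'$ both have state $\sigma_0$, or that $x\leadsto y$ and $x'\leadsto y$ for some $y$, or that $y\leadsto x$ and $y\leadsto x'$ for some $y$. Then $x$ and $x'$ have the same state and are linked to the same vertices.
\item[(R3)] If $x_0\leadsto\dots\leadsto x_j$, where $x_0$ has state $\sigma_0$ and $j$ is at most the length of $\pi_n$, then the states of $x_0,\dots,x_j$ form an initial segment of $\pi_n$.
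\end{enumerate}
A violation of a rule involves at most $c$ vertices, where $c$ is computable from $n$. It is carried to a violation by any sort-preserving homomorphism between such digraphs.

Let $\cF_n$ consist of the digraphs on at most $p+c\cdot p!$ vertices that have no homomorphism to a model. Induced subdigraphs of models are models, so $\cF_n$ can be computed. It contains the digon and all tournaments on $p+1$ vertices. By the weighted form of Tur\'an's theorem~\cite{MS}, the mean out-weight in an $\cF_n$-avoiding weighted digraph is at most $b$. This proves (a).

\begin{claim}\label{cl:complete}
Statement (b) holds.
\end{claim}
\begin{subproof}[Proof of Claim~\ref{cl:complete}]
Take an infinite legal walk $e_0e_1\dots$ that begins with $\pi_n$ and has states $\sigma_0,\sigma_1,\dots$. Let $u_0,u_1,\dots$ be given by \eqref{eq:rec}, and fix a large $t$. For $0\le j\le t$ and $i\in[\ell]$, take a vertex $x_{j,i}$ of sort $(\sigma_j,i)$ and weight $u_j(i)$. The sorts of state $\sigma_0$ now have weight exactly $1$, and the others have weight less than $1/2$. Add one vertex to each of the latter to bring its weight to $1$. Link $x_{j,i}$ to $x_{j+1,i'}$ for all $j<t$ and all $i,i'$, and orient all other pairs of different sorts as in $T$. The result is a model, so it is $p$-colourable and $\cF_n$-avoiding.

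By (T1), the out-weight of $x_{j,i}$ is the out-degree of its sort in $T$ plus the $i$th entry of
\begin{equation}\label{eq:degree}
A_{e_j}u_{j+1}-A_{e_{j-1}}\tr u_{j-1},
\end{equation}
where the first term is omitted if $j=t$ and the second if $j=0$. By (T2) and \eqref{eq:rec}, every vertex has out-weight $(p-1)/2$, except that the vertices $x_{t,i}$ are off by at most $\ell\|u_{t+1}\|_\infty$. This error tends to $0$ as $t\to\infty$. The in-weight and out-weight of each vertex add up to $p-1$. Dividing all weights by $p$, we obtain $\delta^0\to b$.

Finally, each out-neighbourhood differs from a union of sorts in at most $2\ell$ vertices. Ordering the vertices by sort shows that the width is at most $p+2\ell\le3p$.
\end{subproof}

For (c), we assume that $d(\cF_n)=b$ and show that the machine does not halt on $n$.

\begin{claim}\label{cl:model}
For every $\eta>0$ there is a weighted model in which every sort has weight within $\eta$ of $1/p$ and every vertex has out-weight within $\eta$ of $b$.
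\end{claim}
\begin{subproof}[Proof of Claim~\ref{cl:model}]
Fix $\xi>0$ much smaller than $\eta$ and $1/p$. Let $(D,w)$ be $\cF_n$-avoiding with $\delta^+(D,w)\ge b-\eps$, where $\eps\to0$. The underlying graph has no clique of size $p+1$, and two vertices chosen according to $w$ are adjacent with probability at least $1-1/p-2\eps$. Apply the Erd\H{o}s--Simonovits stability theorem~\cite{S} to a large blow-up of $D$, which we may use in place of $D$. It gives a partition into $p$ parts such that, with probability $1-o(1)$, two random vertices are adjacent exactly when they lie in different parts. Since the mean out-weight is at most $b$, the vertices of out-weight greater than $b+\sqrt\eps$ have total weight at most $\sqrt\eps$.

So, when $\eps$ is small, there is a $\xi$-sample $(Y,\mu)$ in which two vertices are adjacent exactly when they lie in different parts, and in which all out-weights are within $2\xi$ of $b$. If the parts have $\mu$-weights $\mu_1,\dots,\mu_p$, then the mean out-weight is $\frac12(1-\sum_i\mu_i^2)$. Hence every $\mu_i$ is positive and within $\eta$ of $1/p$.

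It remains to label the parts with the sorts so that $D[Y]$ is a model. Suppose that each of the $p!$ labellings violates a rule. Choose at most $c$ vertices that witness this for each labelling, and add one vertex from each part. These vertices induce a digraph on at most $p+c\cdot p!$ vertices, which has a homomorphism to a model because $D$ is $\cF_n$-avoiding. Vertices in different parts are mapped to different sorts, so the homomorphism defines a labelling of the $p$ parts by the $p$ sorts. The violation chosen for this labelling is carried to the model, a contradiction.
\end{subproof}

Take a sequence of such models with $\eta\to0$, and multiply their weights by $p$. In each model let $U_0$ be the set of vertices of state $\sigma_0$, and let $U_{j+1}=\{y:x\leadsto y\text{ for some }x\in U_j\}$. By (R2) and induction, the vertices of $U_j$ have the same state and are linked to the same vertices. Moreover, if $x'\leadsto y$ with $y\in U_{j+1}$, then $x'$ has the same state and links as the vertices of $U_j$, and therefore belongs to $U_j$. Thus a vertex of $U_j$ is linked exactly to $U_{j-1}\cup U_{j+1}$, where $U_{-1}=\emptyset$.

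Pass to a subsequence along which, for each $j$, the set $U_j$ is eventually empty or eventually has a fixed state, and the weights of its $\ell$ sorts converge to a vector $\tilde u_j$. Then $\tilde u_0=\one$. Suppose that the states of $U_0,\dots,U_j$ form a legal walk $e_0\dots e_{j-1}$, and that $\tilde u_0,\dots,\tilde u_j$ are the positive vectors $u_0,\dots,u_j$ given by \eqref{eq:rec}. Then $U_j$ eventually has vertices of all $\ell$ sorts, and their out-weights tend to $(p-1)/2$. The computation in \eqref{eq:degree} gives
\[A_{e_j}\tilde u_{j+1}=\begin{cases}z&\text{if }j=0,\\ A_{e_{j-1}}\tr u_{j-1}&\text{if }j\ge1.\end{cases}\]
Here $e_j$ is the arc from the state of $U_j$ to that of $U_{j+1}$, and the left side is read as $0$ if $U_{j+1}$ is eventually empty. The right side is non-zero, so the walk does continue, and $\tilde u_{j+1}=u_{j+1}$. This vector has no negative entry. By Lemma~\ref{lem:matrices}, the longer walk is legal and $u_{j+1}$ is positive.

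By induction we obtain an infinite legal walk, and it begins with $\pi_n$ by (R3). Hence the machine does not halt on $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $p$ and $b$ be as in Theorem~\ref{thm:family}, and let $\gamma$ and $q_0$ be as in Section~\ref{sec:single}. Fix an odd $k\ge4/\gamma$, the number $a<b$ from Lemma~\ref{lem:lift}, and an integer $q>\max\{q_0,kp\}$. Let $\alpha=\Psi_q(\Phi_k(b))$ and $r=q+1$. None of these depends on $n$, and $\alpha$ is rational.

Given $n$, compute $\cF_n$, then the family $\cE$ from Lemma~\ref{lem:lift}, and then the digon-free digraph $H_n$ from Theorem~\ref{thm:single} with $h=3p+2$. It has chromatic number $r$, and its six thresholds are at most
\[\Psi_q\big(\Phi_k(\max\{a,d(\cF_n)\})\big)\le\alpha .\]
If the machine halts on $n$, the inequality is strict. If it does not, let $D$ be a digraph from Theorem~\ref{thm:family}(b). Then $B=T_k[D]$ is $b$-round and $\cE$-avoiding, has width at most $h$, and satisfies $\chi(B)\le kp<q$. By Lemma~\ref{lem:timesK} and Theorem~\ref{thm:single}(b), all six thresholds of $H_n$ equal $\alpha$. An algorithm that distinguished the two cases would decide whether the machine halts on $n$.
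\end{proof}

\section{Constructions for rational and irrational thresholds}\label{sec:values}

The rational values come from the digraphs $Z(s,n)$.

\begin{lemma}\label{lem:circle}
Let $s$ and $n$ be coprime positive integers with $s<n/2$. There is a finite family $\cE$ containing the digon such that $d(\cE)\le s/n$ and $E\times K_4\not\to Z(s,n)$ for all $E\in\cE$.
\end{lemma}
\begin{proof}
Write $Z=Z(s,n)$. We first show that a weighted induced subdigraph of $Z$ with $\delta^+\ge s/n$ is all of $Z$, with uniform weights. Send each of its vertices $i$ to the last of $i+1,\dots,i+s$ that belongs to the subdigraph. This map has a periodic orbit, say with $P$ steps that wind $R$ times around $\mathbb Z_n$, so that $Rn\le Ps$. The out-neighbourhoods of the vertices in the orbit cover each vertex of the subdigraph $R$ times, so $R\ge Ps/n$. Equality holds in both. Hence every step has length $s$, the orbit is $\mathbb Z_n$, and every out-weight is $s/n$. Comparing consecutive out-neighbourhoods gives $w(i)=w(i+s)$ for all $i$, so the weights are uniform.

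It follows that $\val(Z)=s/n$. By compactness, if $\delta^+(D,w)\ge s/n-\eta$ for small $\eta$, then all fibres of any homomorphism $D\to Z$ have weight close to $1/n$. Two distinct vertices of $Z$ have at most $s-1$ common out-neighbours. So $(*)$ holds for $B=Z$, $\cF=\emptyset$, $v=s/n$, and some $\eta>0$. Take $L$ from Lemma~\ref{lem:typing}, and let $\cE$ consist of the digraphs on at most $L$ vertices with no homomorphism to $Z$. Then $d(\cE)\le\val(Z)=s/n$.

It remains to show that a homomorphism $\psi\colon E\times K_4\to Z$ yields one from $E$ to $Z$. We may ignore isolated vertices. If $x$ is adjacent to $y$ in $E$, then $\psi(x,1),\psi(x,2),\psi(x,3)$ lie in the in-neighbourhood or the out-neighbourhood of $\psi(y,4)$. So they lift to integers $x_1,x_2,x_3$ that differ by less than $s$, and the lift is unique up to a common multiple of $n$. Map $x$ to the residue of their median.

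Let $xy$ be an arc. For $i\ne j$ we have $y_j-x_i\in n\mathbb Z+[1,s]$. Changing one of $i$ and $j$ changes this difference by less than $s<n/2$, and the six pairs $(i,j)$ are connected by such changes. So, after shifting one lift, all six differences lie in $[1,s]$. Let $y_j$ be the median of $y_1,y_2,y_3$. Some $x_i$ with $i\ne j$ is at least the median of $x_1,x_2,x_3$, and some $x_i$ with $i\ne j$ is at most that median. Hence the difference of the medians lies in $[1,s]$, as required.
\end{proof}

The irrational value comes from nested directed triangles. The final count in the next proof is the one that Chv\'atal and Szemer\'edi~\cite{CS} used for digraphs with no directed triangle.

\begin{lemma}\label{lem:nested}
There is a finite family $\cF$ containing the digon with $d(\cF)=(3-\sqrt5)/2$. Moreover, this value is approached by $\cF$-avoiding weighted digraphs of width at most $2$.
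\end{lemma}
\begin{proof}
Let $S$ be the infinite tournament with two vertices $x_i,y_i$ at each \emph{level} $i\ge1$, and with the following arcs. There is an arc $x_iy_i$, and every vertex of level greater than $i$ is an out-neighbour of $y_i$ and an in-neighbour of $x_i$. The order $y_1,y_2,\dots,\dots,x_2,x_1$ shows that its finite subtournaments have width at most $2$. Let $t=t(0.01)$, and let $\cF$ consist of the digraphs on at most $t+3t^2$ vertices with no homomorphism to $S$. Write $d=d(\cF)$, so that $d\le1/2$.

Suppose that a finite subtournament of $S$ has a weighting with $\delta^+\ge\delta$. Raise its levels by one, and give it total weight $v=1/(3-\delta)$. Add $y_1$ with weight $v$ and $x_1$ with weight $(1-\delta)v$. The result has $\delta^+\ge v$. Starting from a single vertex, these values converge to $(3-\sqrt5)/2>0.38$, which proves the lower bound.

For the upper bound, let $(D,w)$ be $\cF$-avoiding with $v=\delta^+(D,w)\ge0.38$.

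\begin{claim}\label{cl:pair}
There are vertices $x,y$ of $D$ such that no out-neighbour of $x$ is the end of a walk of length $1$ or $2$ from $y$.
\end{claim}
\begin{subproof}[Proof of Claim~\ref{cl:pair}]
Suppose not, and let $(Y,\mu)$ be a $0.01$-sample. Consider each pair $x,y\in Y$ for which $U=N^+(x)\cup N^+(y)$ has $\mu(U)\ge0.74$, and hence $w(U)\ge0.73$. Choose a walk of length $1$ or $2$ from $y$ to a vertex $z\in N^+(x)$. Since $w(N^+(z)\cap U)\ge0.11$, we can also choose $z'\in N^+(z)\cap U$ with $\mu(N^+(z'))\ge0.37$. Then $z'$ has an out-neighbour in $Y\cap U$. The set $Y$ and all chosen vertices induce a digraph on at most $t+3t^2$ vertices, so it has a homomorphism $\varphi$ to $S$.

The digraph $D[Y]$ contains a directed cycle, while the vertices $y_1,y_2,\dots$ do not. So there is a least $i$ with $x_i\in\varphi(Y)$. Take $x\in Y$ with $\varphi(x)=x_i$. Its out-neighbours in $Y$ are mapped to $y_i$; let $y$ be one of them. The out-neighbours of $y$ in $Y$ are mapped to levels greater than $i$. Hence $\mu(U)\ge0.74$ for this pair, and $Y\cap U$ is mapped to levels at least $i$.

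Let $z,z'$ be the vertices chosen for $x,y$. We have $\varphi(z)\ne y_i$, since $S$ has no loops or digons. Thus $\varphi(z)=x_j$ with $j<i$, and so $\varphi(z')$ has level less than $i$. But $\varphi(z')$ has both an in-neighbour and an out-neighbour of level at least $i$, which is impossible in $S$.
\end{subproof}

Take $x,y$ as in Claim~\ref{cl:pair}, and let $W=N^+(y)$. As $D[W]$ is $\cF$-avoiding, some $u\in W$ has $w(N^+(u)\cap W)\le d\,w(W)$. The sets $N^+(x)$, $W$, and $N^+(u)\setminus W$ are disjoint, so
\[1\ge v+w(W)+v-d\,w(W)\ge(3-d)v.\]
Letting $v\to d$ gives $d(3-d)\le1$, and hence $d\le(3-\sqrt5)/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:values}]
For (a), apply Section~\ref{sec:single} with $b=0$, so that $\gamma/8=1/1600$. The assumption on $\alpha$ implies that $\alpha=\Psi_q(s/n)$ for coprime $s,n$ with $1/2-1/1600\le s/n<1/2$. The digraph $Z(s,n)$ is $0$-round: use its vertices as parts, together with one empty part if $n$ is even. It has width at most $2$, and $\delta^0=s/n$ under uniform weights. Now (a) follows from Theorem~\ref{thm:single}, applied with $h=2$ to the family from Lemma~\ref{lem:circle}.

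For (b), follow the proof of Theorem~\ref{thm:transfer} with the family from Lemma~\ref{lem:nested}, using the digon-free version of Theorem~\ref{thm:single} with $h=4$. The three out-degree thresholds then equal $\Psi_q(\Phi_k((3-\sqrt5)/2))$. This is irrational, since $\Psi_q$ and $\Phi_k$ are invertible fractional linear maps with rational coefficients.
\end{proof}

\section{Related problems}

The obstacle in Theorem~\ref{thm:main} is exact evaluation. By Lemma~\ref{lem:sample}, $d(H)$ is within $\eta$ of the largest value of $\val(D)$ over the digraphs $D$ on at most $t(\eta)$ vertices with $H\not\to D$. So the out-degree thresholds of the digraphs we construct can be computed to any given precision. On the other hand, the set of $n$ on which our machine does not halt is not recursively enumerable. Hence, if ZFC is consistent, there is an $n$ for which $\eps_{H_n}=\alpha$ is true but not provable in ZFC.

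Our irrational thresholds lie in $\mathbb Q(\sqrt5)$, and we have not produced any of higher degree.

\begin{question}
Can $\eps_H$ be transcendental?
\end{question}

The forbidden digraphs in our theorems have very large chromatic number, and their thresholds are close to $1$. In particular, our results say nothing about which digraphs have threshold zero, and they leave room for a classification when $\chi(H)$ is small.

\begin{question}
Is there an algorithm that decides whether $\eps_H=\alpha$, given a rational number $\alpha$ and an orientation $H$ of a bipartite graph?
\end{question}

Theorem~\ref{thm:family} shows that the minimum out-degree problem for finite families is undecidable already for host digraphs with no digons. The passage to a single forbidden digraph uses joins, and so it needs digons in the host.

\begin{question}
Does Theorem~\ref{thm:main} remain true if the thresholds are defined using only digon-free host digraphs?
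\end{question}

\end{document}
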